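\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abl}{p_{\mathrm{ABL}}}
\newcommand{\pre}{\Pi_{\mathrm{pre}}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title[Weak values, logical PPS paradoxes and disturbance]{Anomalous weak values, logical pre- and post-selection paradoxes and the least measurement-disturbance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{keywords: pre-selection, post-selection, weak values, contextuality, hidden variables, ABL rule}

\begin{abstract}
Every logical pre- and post-selection paradox involves an anomalous weak value. We prove a many-copy converse, and use it to determine how much measurement-disturbance a noncontextual hidden variable theory needs. Given any anomalous weak value, for pure or mixed states, $n$ copies and a reference system have exponentially many mutually exclusive properties, each of which is found with probability exponentially close to $1$. The least disturbance then tends to $1$. If no weak value is anomalous, no logical paradox arises and the least disturbance in the worst case is exactly $1/2$ for every $n$. For pure states we obtain exact paradoxes, the least number of copies, and the exact rates. We also characterize the pure scenarios in which identical copies alone give an exact paradox.
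\end{abstract}

\maketitle

\section{Introduction}

Measurements on a system that has been selected on both its past and its future obey the probability rule of \citet{ABL}, known as the ABL rule. Its most extreme consequences are the logical Pre- and Post-Selection (PPS) paradoxes, in which several mutually inconsistent statements each hold with certainty. Examples are the three-box paradox \citep{AV91} and the quantum pigeonhole effect \citep{Pigeon,WT}.

\citet{LSa} showed that such paradoxes can occur in a noncontextual Hidden Variable Theory (HVT) whose measurements disturb the system, and that some disturbance is unavoidable. They also extracted proofs of the Kochen-Specker theorem from the paradoxes \citep{LSb}, and asked for conditions under which paradoxes and contextuality stand or fall together. \citet{PL} then showed that noncontextuality, when applied to mixtures of measurements, limits the disturbance so much that every logical paradox is a proof of contextuality. They observed too that every logical paradox contains an anomalous weak value, and such values are proofs of contextuality when measured weakly \citep{Pusey,KLP}. Most recently, building on \citet{Maroney}, \citet{KWG} showed that the probabilistic box and pigeonhole paradoxes for mixed states are each equivalent to the anomaly of one particular weak value. As far as we know, the implication from logical paradoxes to anomalous weak values has had no general converse. Indeed, logical paradoxes are finely tuned, while anomalous weak values are generic.

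In this paper, we show that the converse holds, to exponential accuracy, once several copies may be measured together. As a result, the need for disturbance found by Leifer and Spekkens becomes a sharp dichotomy. Either a disturbance of $1/2$ suffices for any number of copies, or almost total disturbance is required, and the weak values of one copy decide which.

Section~\ref{QT} sets up the quantum description and gives two examples. Section~\ref{HVT} gives a formula for the least disturbance in a noncontextual HVT. Section~\ref{Main} proves the dichotomy, sharpens it for pure states, and settles when exact paradoxes arise from identical pure copies alone. We close with what this implies for the relation between paradoxes and contextuality.

\section{Pre- and Post-Selection in Quantum Theory}
\label{QT}

\subsection{Pre- and Post-Selected Systems}

A \emph{scenario} $(\rho,\{P_i\},\Pi)$ consists of a density operator $\rho$ on a finite dimensional Hilbert space, a projector valued measure (PVM) with nonzero elements $P_i$, $i\in[k]=\{1,\dots,k\}$, and a post-selection projector $\Pi$ with $p=\Tr(\Pi\rho)>0$. It is \emph{pure} if $\rho$ and $\Pi$ both have rank one.

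We identify a real function $G$ on $[k]$ with the operator $\sum_iG(i)P_i$. A \emph{proposition} is a sum of some of the $P_i$, or equivalently a subset of $[k]$. Orthogonal propositions are called \emph{exclusive}. To \emph{test} a proposition $P$ is to measure $\{P,I-P\}$ with the L\"uders update rule, between the preparation and the post-selection.

For operators $X,Y$, put
\begin{equation}
\langle X,Y\rangle=\frac{\Tr(\Pi Y\rho X^\dagger)}{p},\qquad \|X\|^2=\langle X,X\rangle,\qquad w(X)=\langle I,X\rangle .
\end{equation}
The form is positive semidefinite, so $\|\cdot\|$ is a seminorm, with $\|I\|=1$. The number $w(X)$ is the \emph{weak value} of $X$ \citep{AAV}. We have $|w(X)|\le\|X\|$, with equality in a pure scenario. For product scenarios, the form is multiplicative on tensor products.

The probability that a test of $P$ answers yes and the post-selection succeeds is $p\|P\|^2$. The ABL rule therefore reads
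\begin{equation}
\abl(P)=\frac{\|P\|^2}{\|P\|^2+\|I-P\|^2}.
\end{equation}
The denominator is at least $1/2$, by the parallelogram law. Using this, and expanding $\|I-P\|^2$, we find
\begin{equation}
1-\abl(P)\le2\|I-P\|^2,\qquad \abl(P)>\tfrac12\iff\operatorname{Re}w(P)>\tfrac12 .
\label{facts}
\end{equation}

The weak values $w_i=w(P_i)$ sum to $1$. We call the scenario \emph{anomalous} if some $w_i$ is negative or non-real. Equivalently, the quantity
\begin{equation}
A=\sum_i|w_i|
\end{equation}
exceeds $1$.

\subsection{Logical Paradoxes and Box Paradoxes}

Since our propositions commute, the definition of \citet{LSa} takes a simple form. A \emph{logical PPS paradox} is a family of propositions $R_1,\dots,R_N$ with $\abl(R_j)=1$ for all $j$ and $R_1\cdots R_N=0$. These are exactly the families of certainties that no probability distribution on $[k]$ can satisfy together.

A \emph{box paradox of size $N$ and error $\epsilon$} is a family of $N\ge2$ mutually exclusive propositions, each with ABL probability at least $1-\epsilon$. With $\epsilon=0$ it is a logical paradox. The three-box paradox, whose weak values are $(1,1,-1)$, has size $2$ and error $0$.

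\subsection{Copies and Reference Systems}

On $n$ copies of a scenario, the outcomes are words $x\in[k]^n$, with projectors $P_x=P_{x_1}\otimes\dots\otimes P_{x_n}$ and weak values $w_x=w_{x_1}\cdots w_{x_n}$.

A \emph{reference system} is a finite dimensional system that is pre- and post-selected in the same state $|r\rangle$ and measured in a basis $\{|y\rangle\}$. Its weak values are the probabilities $|\langle y|r\rangle|^2$, so it is never anomalous. An \emph{$n$-copy extension} is a scenario
\begin{equation}
\bigl(\rho^{\otimes n}\otimes\proj r,\ \{P_x\otimes\proj y\},\ \Pi^{\otimes n}\otimes\proj r\bigr).
\end{equation}
Its weak values have moduli summing to $A^n$. An operator $X$ on the extension has the same seminorm and weak value as the operator $\langle r|X|r\rangle$ on the copies. The reference thus lets us turn fractional functions into propositions.

\begin{lemma}
\label{Ref}
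For each $x\in[k]^n$ and $j\in[N]$, let $J_j(x)\subseteq[0,1)$ be a half-open interval of length $G_j(x)$. Some $n$-copy extension has propositions $R_j$ with $\langle r|R_j|r\rangle=G_j$ and the following properties. If the intervals are disjoint for every $x$, the $R_j$ are mutually exclusive. If they cover $[0,1)$ for every $x$, then $\prod_j(I-R_j)=0$.
\end{lemma}

\begin{proof}
The endpoints of all the intervals cut $[0,1)$ into finitely many cells $y$, of lengths $\ell_y$. Take $|r\rangle=\sum_y\sqrt{\ell_y}\,|y\rangle$, and let $R_j$ be the sum of $P_x\otimes\proj y$ over the pairs with $y\subseteq J_j(x)$.
\end{proof}

In particular, if $0\le H\le1/N$, some extension has $N$ exclusive propositions with $\|I-R_j\|=\|I-H\|$.

\subsection{Two Hidden Paradoxes}
\label{Examples}

Pre-select a qubit in $(2|1\rangle+|2\rangle)/\sqrt5$, post-select it in $(|1\rangle-|2\rangle)/\sqrt2$, and let $P_i=\proj i$. The weak values are $(2,-1)$ and the ABL probabilities are an innocent $(4/5,1/5)$. Now add a reference qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$. The exclusive propositions $P_1\otimes\proj0$ and $P_1\otimes\proj1$ both have weak value $1$, and hence ABL probability $1$. The qubit was concealing a three-box paradox.

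Next take $\rho=(I+\eta\sigma_x)/2$, $\Pi=(I+\sigma_y)/2$ and $P_{1,2}=(I\pm\sigma_z)/2$. The weak values are $(1\pm i\eta)/2$. For $\eta=1$, three copies give the pigeonhole effect. For small $\eta$ the pre-selection is almost pure noise. We shall see that every $\eta>0$ nevertheless yields box paradoxes of arbitrarily large size and arbitrarily small error.

\section{Hidden Variable Theories}
\label{HVT}

\subsection{Measurements and their Disturbance}

We adopt the framework of \citet{LSa}. An HVT for a scenario has a space $\Omega$ of ontic states and a distribution $\mu$ on it. The outcomes $i$ have indicator functions $\chi_i:\Omega\to\{0,1\}$ that sum to $1$, and a proposition has $\chi_P=\sum_{i\in P}\chi_i$. The post-selection has an indicator function $\xi$. An answer $P$ to a test is represented by a transition matrix $\Gamma_P(\lambda,\omega)\ge0$ with $\int\Gamma_P(\lambda,\omega)\,d\lambda=\chi_P(\omega)$. Because $\chi_P$ and $\Gamma_P$ depend only on the projector $P$, the theory is measurement and transformation noncontextual in their sense. It must reproduce the quantum statistics:
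\begin{equation}
\int\chi_P\,\mu=\Tr(P\rho),\qquad \int\xi\,\mu=p,\qquad \int\xi(\lambda)\Gamma_P(\lambda,\omega)\mu(\omega)\,d\omega\,d\lambda=p\|P\|^2 .
\end{equation}

Consider the systems that would pass the post-selection if they were left alone. The fraction of them that still pass after a test of $P$ is
\begin{equation}
s(P)=\frac1p\int\xi(\lambda)\,(\Gamma_P+\Gamma_{I-P})(\lambda,\omega)\,\xi(\omega)\mu(\omega)\,d\omega\,d\lambda .
\end{equation}
The \emph{disturbance} of the HVT is $\max_P(1-s(P))$. We write $\delta$ for the least disturbance of any HVT for the scenario.

\subsection{The Least Disturbance}

Put $b_i=\Tr(P_i\rho)/p$, and for any vector $\nu$ write $\nu(P)=\sum_{i\in P}\nu_i$. Note that $\|P\|^2\le b(P)$. Call a probability distribution $\nu$ on $[k]$ \emph{admissible} if $\nu_i\le b_i$ for all $i$.

\begin{lemma}
\label{Formula}
For every scenario,\footnote{If $\Pi$ is itself a proposition, noncontextuality also demands $\xi=\chi_\Pi$. In that case $\Omega=[k]$ gives an HVT with no disturbance, and the right side of Eq.\ (\ref{formula}) equals $1$, as one sees by taking $\nu=w$.}
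\begin{equation}
1-\delta=\max_{\nu\ \mathrm{admissible}}\ \min_P\ \sum_{R\in\{P,I-P\}}\min\bigl(\nu(R),\|R\|^2\bigr).
\label{formula}
\end{equation}
\end{lemma}

\begin{proof}
In any HVT, the distribution $\nu_i=p^{-1}\int\chi_i\,\xi\,\mu$ is admissible. The term of $s(P)$ containing $\Gamma_R$ is at most $\nu(R)$, by dropping $\xi(\lambda)$. It is also at most $\|R\|^2$, by dropping $\xi(\omega)$.

Conversely, given an admissible $\nu$, let $\Omega=[k]\times\{0,1\}$, with $\xi$ the second coordinate. Set $\mu(i,1)=p\nu_i$ and $\mu(i,0)=p(b_i-\nu_i)$. A test answers according to $i$ and leaves $i$ unchanged. Suppose the answer is $R$. If $\|R\|^2<\nu(R)$, a bit $1$ is changed to $0$ with probability $1-\|R\|^2/\nu(R)$. If $\|R\|^2>\nu(R)$, a bit $0$ is changed to $1$ with probability $(\|R\|^2-\nu(R))/(b(R)-\nu(R))\le1$. This reproduces the statistics and attains both bounds.\footnote{A similar bit-flipping model is used for weak measurements in Appendix G of \citet{KLP}.}
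\end{proof}

Among $N$ exclusive propositions $R_j$, one has $\nu(R_j)\le1/N$. Hence
\begin{equation}
1-\delta\le\frac1N+\max_j\|I-R_j\|^2 .
\label{boxbound}
\end{equation}
Bounds in the other direction come from good choices of $\nu$.

\begin{lemma}
\label{Models}
Every scenario has $1-\delta\ge1/(16A)$. A scenario that is not anomalous has $\delta\le1/2$.
\end{lemma}

\begin{proof}
The numbers $c_i=\Tr(P_i\Pi\rho\Pi)/p$ sum to $1$. The Cauchy-Schwarz inequality for $P_i\Pi\rho^{1/2}$ and $P_i\rho^{1/2}$ gives $|w_i|^2\le b_ic_i$. Let $B$ be the set of $i$ with $b_i<|w_i|/(4A)$. On $B$ we have $|w_i|\le c_i/(4A)$, so $\sum_{i\in B}|w_i|\le1/4$.

The numbers $\min(b_i,|w_i|/(4A))$ sum to at most $1/4$, while the $b_i$ sum to $1/p\ge1$. Some admissible $\nu$ therefore lies between the two. For any $P$, one $R\in\{P,I-P\}$ has $|w(R)|\ge1/2$. Then $\|R\|^2\ge1/4$ and $\sum_{i\in R\setminus B}|w_i|\ge1/4$, so $\nu(R)\ge1/(16A)$. This proves the first claim.

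Now suppose that all $w_i\ge0$. The choice $\nu=w$ need not be admissible, so we use an argument familiar from convex games \citep{Shapley}. Consider the vectors $0\le\nu\le b$ with $\nu(P)\ge w(P)^2$ for all $P$. The vector $b$ is one of them. Choose one with least sum, and call $P$ \emph{tight} if $\nu(P)=w(P)^2$. Each $i$ with $\nu_i>0$ lies in a tight set, since otherwise $\nu_i$ could be lowered. If $P$ and $Q$ are tight, convexity of the square gives
\[
\nu(P\cup Q)+\nu(P\cap Q)=w(P)^2+w(Q)^2\le w(P\cup Q)^2+w(P\cap Q)^2,
\]
so $P\cup Q$ is tight. The union $T$ of all tight sets thus satisfies $\nu(I)=\nu(T)=w(T)^2\le1$. Since also $\nu(I)\ge1$, the vector $\nu$ is admissible. The sum in Eq.\ (\ref{formula}) is then at least $w(P)^2+(1-w(P))^2\ge1/2$.
\end{proof}

\subsection{Noncontextuality for Mixtures}

\citet{PL} use the stronger notion of measurement noncontextuality of \citet{Spekkens}. Under it, every effect has a response function that depends on that effect alone, and mixtures of measurements are represented by mixtures of response functions. Their argument runs as follows. A test of $P$ followed by the post-selection, with the answer ignored, has the effect $\frac12(\Pi+U\Pi U)$, where $U=2P-I$. So every ontic state with $\xi=1$ passes with probability at least $1/2$ after the test.

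In our notation, such a theory has disturbance at most $1/2$, and it satisfies
\begin{equation}
\|P\|^2\ge\tfrac12\nu(P)
\label{pointwise}
\end{equation}
for all $P$, with $\nu$ as in the proof of Lemma~\ref{Formula}. For exclusive $R_1,R_2$, this gives the noncontextuality inequality
\begin{equation}
\|I-R_1\|^2+\|I-R_2\|^2\ge\tfrac12 .
\label{NC}
\end{equation}

\section{Main results}
\label{Main}

\subsection{The Dichotomy}

Let $\delta_n$ be the supremum of $\delta$ over the $n$-copy extensions of a given scenario. Constants below depend only on that scenario.

\begin{theorem}
\label{Dichotomy}
\textup{(i)} If the scenario is not anomalous, then $\delta_n=1/2$ for every $n$. No extension contains a logical PPS paradox, or two exclusive propositions whose ABL probabilities both exceed $1/2$. Inequality \textup{(\ref{NC})} holds in every extension.

\textup{(ii)} If the scenario is anomalous, there is a $c>0$ such that, for all large $n$, some $n$-copy extension contains a box paradox of size at least $e^{cn}$ and error at most $e^{-cn}$. Any two of its propositions make the left side of \textup{(\ref{NC})} at most $e^{-cn}$. Moreover,
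\[
\tfrac1{16}A^{-n}\le1-\delta_n\le e^{-cn}.
\]
\end{theorem}

The proof starts by finding a strictly positive function with weak value zero. It uses the fact that phases add under composition, which \citet{Diosi} exploited in the theory of consistent histories.

For an anomalous scenario, define $n_0$ as follows. If some $w_i$ is a negative real number, $n_0=1$. Otherwise, let $\alpha$ and $\beta$ be the least and greatest arguments in $(-\pi,\pi)$ of the nonzero $w_i$. The imaginary parts sum to zero, so $\alpha<0<\beta$. In this case put
\begin{equation}
n_0=\left\lfloor\frac{\pi}{\beta-\alpha}\right\rfloor+1 .
\end{equation}
Let $C_n\subseteq\mathbb C$ be the convex cone generated by the $w_x$, $x\in[k]^n$.

\begin{lemma}
\label{Cone}
In an anomalous scenario, there is a strictly positive function $u$ on $[k]^n$ with $w(u)=0$ if and only if $n\ge n_0$. If some $w_i$ is not real, then $C_{n_0}=\mathbb C$.
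\end{lemma}

\begin{proof}
After scaling, we may require $u\ge1$. Then $w(u)=0$ says that $w(u-1)=-1$, so $u$ exists if and only if $-1\in C_n$. We have $1\in C_n$ and $C_nC_m\subseteq C_{n+m}$, so the cones increase with $n$.

If some $w_i$ is negative, then $-1\in C_1$. If in addition some weak value is not real, there are weak values on both sides of the real axis, and $C_1=\mathbb C$.

Otherwise $C_1$ contains the rays with arguments $\alpha$, $0$ and $\beta$, and hence all rays with arguments in $[\alpha,\beta]$. So $C_n$ contains the sector $[n\alpha,n\beta]$. If $n(\beta-\alpha)>\pi$, convexity gives $C_n=\mathbb C$. If $n(\beta-\alpha)\le\pi$, this sector is convex, contains every $w_x$, and does not contain $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dichotomy}]
(i) In every extension, the weak values form a probability distribution. It gives probability $1$ to each proposition with $\abl=1$, so there is no logical paradox. For exclusive $R_1,R_2$ we have $w(R_1)+w(R_2)\le1$. By Eq.\ (\ref{facts}), their ABL probabilities cannot both exceed $1/2$. Also, the left side of (\ref{NC}) is at least $(1-w(R_1))^2+(1-w(R_2))^2\ge1/2$.

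Lemma~\ref{Models} gives $\delta_n\le1/2$. For equality, use the reference $(|0\rangle+|1\rangle)/\sqrt2$ and test $P=I\otimes\proj0$. Then $\|P\|^2=\|I-P\|^2=1/4$, so Eq.\ (\ref{formula}) gives $\delta\ge1/2$.

(ii) By Lemma~\ref{Cone}, there are $a>0$ and a function $u$ on $n_0$ copies with $a\le u\le1$ and $w(u)=0$. For mixed states, $\|u\|$ need not vanish, and we reduce it in two steps.

First we average, as \citet{AV90} do to make weak values sharp. Take $K$ disjoint groups of $n_0$ copies, let $u_l$ be $u$ acting on group $l$, and put $v=K^{-1}\sum_lu_l$. For $l\ne l'$ we have $\langle u_l,u_{l'}\rangle=|w(u)|^2=0$. Thus $a\le v\le1$ and $\|v\|^2=\|u\|^2/K$. Fix $K$ so large that $\|v\|\le(4e)^{-2/a}$.

Second, we take a vote. Form $L=\lfloor n/(Kn_0)\rfloor$ disjoint blocks of $Kn_0$ copies, ignoring any copies left over. Let $v_l$ be $v$ acting on block $l$, and define
\begin{equation}
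g=\sum_{T\subseteq[L],\ |T|\ge aL/2}\ \prod_{l\in T}v_l\prod_{l\notin T}(1-v_l).
\end{equation}
For each word $x$, the number $g(x)$ is the probability of at least $aL/2$ heads from $L$ independent coins, each showing heads with probability at least $a$. The Chernoff bound says that such a count falls below half its mean $m$ with probability at most $e^{-m/8}$. So $H=1-g$ satisfies
\begin{equation}
0\le H\le e^{-aL/8}.
\end{equation}
On the other hand, the seminorm is multiplicative over blocks, $\|v\|<1$ and $\|I-v\|\le2$. There are at most $2^L$ terms in $g$, so
\begin{equation}
\|I-H\|=\|g\|\le2^L\cdot2^L\,\|v\|^{aL/2}\le e^{-L}.
\label{small}
\end{equation}

Lemma~\ref{Ref} now gives $N=\lfloor e^{aL/8}\rfloor$ exclusive propositions with $\|I-R_j\|\le e^{-L}$. By Eq.\ (\ref{facts}), their error is at most $2e^{-2L}$, and the left side of (\ref{NC}) obeys the same bound. By Eq.\ (\ref{boxbound}), $1-\delta_n\le1/N+e^{-2L}$. Any $c<a/(8Kn_0)$ therefore works for large $n$. The lower bound on $1-\delta_n$ is Lemma~\ref{Models}, applied to the extensions.
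\end{proof}

Only the constants in these exponents can be improved in general. By Eq.\ (\ref{facts}), a box paradox with error below $1/2$ has size less than $2A^n$. As for the error, suppose that $\rho\ge\lambda I$ with $\lambda>0$. For exclusive $R_1,R_2$, the functions $G_j=\langle r|R_j|r\rangle$ satisfy $(1-G_1)^2+(1-G_2)^2\ge1/2$. It follows that
\[
\|I-R_1\|^2+\|I-R_2\|^2\ge\tfrac12(\lambda/p)^n .
\]
Since $1-\abl(R)\ge t^2/(t^2+(1+t)^2)$ with $t=\|I-R\|$, the error can neither vanish nor decay faster than exponentially.

Note also that $\|R_j\|^2+\|I-R_j\|^2\to1$ in our construction. The tests change the probability of post-selection by a vanishing fraction, so in the limit they meet the operational non-disturbance condition of \citet{Maroney}. Yet in any HVT, one of them turns away almost every system that would otherwise have passed.

\subsection{Pure Scenarios}

For pure states the paradoxes are exact and the rates can be found. Let $N_n$ be the largest number of exclusive propositions with ABL probability $1$ in any $n$-copy extension.

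\begin{theorem}
\label{Pure}
Let the scenario be pure and anomalous. Some $n$-copy extension contains a logical PPS paradox if and only if $n\ge n_0$. Moreover,
\[
N_n=\Theta(A^n),\qquad 1-\delta_n=\Theta(A^{-n}).
\]
\end{theorem}

\begin{proof}
If $R_1,\dots,R_N$ form a logical paradox, then $\sum_j(I-R_j)\ge I$. So $u=\langle r|\sum_j(I-R_j)|r\rangle$ is strictly positive and has weak value $0$, and Lemma~\ref{Cone} gives $n\ge n_0$.

Conversely, for $n\ge n_0$ take $u$ with $0<a\le u\le1$ and $w(u)=0$, and an integer $N\ge1/a$. Let $J_j(x)\subseteq[0,1)$ be an interval of length $u(x)$ containing $[(j-1)/N,j/N)$. Lemma~\ref{Ref} gives propositions with $\|R_j\|=|w(u)|=0$ and $\prod_j(I-R_j)=0$. The $I-R_j$ form a logical paradox.

Propositions with ABL probability $1$ have weak value $1$, so $N_n\le A^n$. For the lower bound, let $Z_n$ be the set of weak values of functions $G:[k]^n\to[0,1]$. It is convex, contains $0$, and satisfies $Z_nZ_m\subseteq Z_{n+m}$. If $w(G)=t$ is real and $t\ge1$, then $H=G/t$ has $\|I-H\|=0$ and $H\le1/t$. Lemma~\ref{Ref} then gives $N_n\ge\lfloor t\rfloor$.

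If all $w_i$ are real, the indicator function of the positive $w_x$ gives $t=(A^n+1)/2$. Otherwise $C_{n_0}=\mathbb C$, so $Z_{n_0}$ contains a disc about $0$ of some radius $r_0>0$. For any $m$, one of the four sets of words on which $\pm\operatorname{Re}w_x>0$ or $\pm\operatorname{Im}w_x>0$ has a weak value of modulus at least $A^m/4$. Take $m=n-n_0$ and multiply by a suitable point of the disc. This gives a real $t\ge r_0A^{n-n_0}/4$ in $Z_n$. Hence $N_n=\Theta(A^n)$.

Finally, Lemma~\ref{Models} and Eq.\ (\ref{boxbound}) give $A^{-n}/16\le1-\delta_n\le1/N_n$.
\end{proof}

The pigeonhole scenario has $\beta-\alpha=\pi/2$, so $n_0=3$. Three pigeons are needed for a logical paradox about which holes they occupy, whatever reference is supplied.

\subsection{Dispensing with the Reference}

In \citet{LSa}, the pre-selection is an outcome $\pre$ of a sharp measurement, and $\rho=\pre/\Tr\pre$. No new kind of system is then needed, because copies that are post-selected on $\pre$ can serve as the reference.

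\begin{proposition}
\label{Self}
Let $(\rho,\{P_i\},\Pi)$ be anomalous, with $\rho=\pre/\Tr\pre$. Box paradoxes of size at least $e^{cn}$ and error at most $e^{-cn}$, with $1-\delta\le e^{-cn}$, occur for large $n$ on $n$ copies of this scenario together with $O(n)$ copies of $(\rho,\{P_i\},\pre)$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the sum $\sum_i\|P_i\|^2$ in the scenario $(\rho,\{P_i\},\pre)$. Then
\[
1-\kappa=\frac1{\Tr\pre}\sum_{i\ne j}\Tr\bigl[(P_i\pre P_j)^\dagger(P_i\pre P_j)\bigr].
\]
This is positive, since otherwise $\rho$ would commute with every $P_i$ and all $w_i$ would be nonnegative. Let $D$ be the same sum $\sum_i\|P_i\|^2$ in the original scenario.

Take $H$, $L$ and $N$ from the proof of Theorem~\ref{Dichotomy}, and add $m$ copies of $(\rho,\{P_i\},\pre)$, with outcomes $y\in[k]^m$. Independently for each pair $(x,y)$, assign each label $j\in[N]$ with probability $H(x)$, and no label with probability $1-NH(x)$. Let $R_j$ be the set of pairs labelled $j$. These propositions are exclusive. For fixed $j$, the coefficients of $R_j-H\otimes I$ are independent and have mean zero, so
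\[
\mathbb E\sum_j\|R_j-H\otimes I\|^2=\sum_{x,y}NH(x)(1-H(x))\,\|P_x\otimes P_y\|^2\le D^n\kappa^m .
\]
Choose $m=O(n)$ to make the right side at most $e^{-2L}$. By Eq.\ (\ref{small}), some labelling has $\|I-R_j\|\le2e^{-L}$ for all $j$. The proof now finishes as before.
\end{proof}

Some such addition is necessary in general. On identical copies of the qubit with weak values $(2,-1)$, every proposition containing the word $22\cdots2$ has an odd weak value $z$. Its ABL probability $z^2/(z^2+(1-z)^2)$ is at least $1/5$. Of two exclusive propositions, one must omit that word, so no box paradox has error below $1/5$.

For exact paradoxes, anomaly and arithmetic obstructions of this kind account for everything. Let $\mathbb Z[w]$ be the subring of $\mathbb C$ generated by the $w_i$. Ring homomorphisms are taken to preserve $1$.

\begin{theorem}
\label{Identical}
Finitely many identical copies of a pure scenario, with no reference, contain a logical PPS paradox if and only if both of the following hold:
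\begin{enumerate}
\item[(a)] no ring homomorphism $\mathbb Z[w]\to\mathbb R$ sends all the $w_i$ to nonnegative numbers;
\item[(b)] for each $i$, the $w_j$ with $j\ne i$ generate the unit ideal of $\mathbb Z[w]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $S\subseteq[k]^n$ \emph{null} if $w(S)=0$. In a pure scenario, a logical paradox on $n$ copies exists exactly when the null sets cover $[k]^n$.

If a homomorphism $\sigma$ violates (a), the $\sigma(w_x)$ form a probability distribution that vanishes on null sets, so these cannot cover. If (b) fails for $i$, work modulo the proper ideal generated by the other $w_j$. There $w_i\equiv1$, so every $S$ containing the word $ii\cdots i$ has $w(S)\equiv1$ and is not null.

Now assume (a) and (b). Let $\mathcal J\subset\mathbb Z[t_1,\dots,t_k]$ be the ideal of polynomials that vanish at $w$, and put $\tau=\sum_jt_j$. Multiplying the homogeneous parts of a polynomial by powers of $\tau$ makes it homogeneous of any large degree, without changing its values where $\tau=1$. In particular, this preserves membership of $\mathcal J$.

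The ideal $\mathcal J$ is finitely generated. By (a), its generators have no common zero on the simplex $\{t\ge0,\ \tau=1\}$. Homogenizing the sum of their squares gives a form in $\mathcal J$ that is strictly positive on the simplex. By the theorem of \citet{Polya}, any form that is strictly positive on the simplex has all its coefficients positive after multiplication by a high enough power of $\tau$. We obtain a form $q\in\mathcal J$, of degree $d$ say, in which every monomial of degree $d$ has a positive coefficient.

Fix $i$. By (b), $\mathcal J$ contains a polynomial $1-\sum_{j\ne i}t_jf_j(t)$. Homogenize it to a form $h$ of degree $m>d$. The coefficient of $t_i^m$ in $h$ is $1$. Let $z$ be the sum of all monomials of degree $m-d$ other than $t_i^{m-d}$. Then $qz$ has coefficient $0$ at $t_i^m$ and a positive coefficient at every other monomial of degree $m$. For a large integer $K$, the form $h+Kqz\in\mathcal J$ therefore has nonnegative integer coefficients, with coefficient $1$ at $t_i^m$.

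Let $M$ be its largest coefficient, and multiply it by $t_i^M$. The result has degree $n_i=m+M$. Each of its monomials other than $t_i^{n_i}$ involves at least two variables, and so equals $t_{x_1}\cdots t_{x_{n_i}}$ for at least $n_i\ge M$ words $x$. We can thus choose, for each monomial, as many distinct words as its coefficient. The chosen words form a null set $S_i\subseteq[k]^{n_i}$ containing $ii\cdots i$.

Finally, let $n=\sum_in_i$. Any word in $[k]^n$ has some letter $i$ in at least $n_i$ positions. Imposing $S_i$ on $n_i$ of those positions, and leaving the others free, gives a null set containing that word.
\end{proof}

For two outcomes, the criterion is explicit. Condition (a) forces $w_1$ to be algebraic. If $f$ is its primitive minimal polynomial over $\mathbb Z$, then $\mathbb Z[w]=\mathbb Z[t]/(f)$, and the two conditions become\footnote{Condition (a) is then a form of the known criterion for a number to be a root of a polynomial with positive rational coefficients \citep{Dubickas}.}
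\begin{equation}
f\text{ has no root in }[0,1],\qquad |f(0)|=|f(1)|=1 .
\end{equation}
The pigeonhole effect has $f=2t^2-2t+1$. Another solution is $f=t^2-t-1$, for which $w_1$ is the golden ratio and $w_1w_2=-1$. On three copies, the exclusive propositions $\{111,112,121\}$ and $\{222,221,212\}$ have weak values $w_j^3-2w_j=1$ for $j=1,2$. This is an exact three-box paradox.

\section{Outlook}

Leifer and Spekkens asked when logical PPS paradoxes and contextuality stand or fall together. Theorem~\ref{Dichotomy} gives one answer within quantum theory. Once copies and a reference are allowed, four properties of a scenario coincide: it has an anomalous weak value, it yields logical paradoxes to any accuracy, it violates the noncontextuality inequality (\ref{NC}), and it requires a disturbance greater than $1/2$. Every weak value that is a proof of contextuality in the sense of \citet{Pusey} and \citet{KLP} can therefore be displayed as a nearly logical paradox with strong measurements alone. The price is a post-selection probability of about $p^n$.

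The answer concerns the averaged bound $\delta\le1/2$, and it does not extend to every constraint implied by the assumptions of \citet{PL}. For example, pre- and post-select a qutrit in the uniform superposition of the measured basis. All the weak values are $1/3$, so no extension has a logical paradox. But Eq.\ (\ref{pointwise}) demands $\nu_i\le2/9$ for all three outcomes, which is impossible. The literal converse of their theorem is thus false, even with copies and a reference.

Two questions remain. We have found the exponent of $1-\delta_n$ only for pure scenarios, where it is $\log A$; for mixed ones we know that it is positive and at most $\log A$. We have also kept to coarse-grainings of a single intermediate PVM. With several incompatible ones, composition creates new commuting pairs of propositions, and it would be interesting to know which single-copy quantities then decide whether a paradox appears.

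\end{document}
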